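\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Rich Affine Maps of Finite Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\P$ be any set of $N$ points in the plane, and let $2\le M\le k/2$. We show that only $O(N^6/k^5+N^6M^2/k^6)$ affine maps take some $k$ points of $\P$, at most $M$ of them collinear, into $\P$. This is best possible whenever $M\ge\sqrt k$ and $k\le N/16$. Elekes proved the case in which $k=cN$ and $\P$ is proper 2--dimensional. We also prove, in every dimension, his conjectured bounds for rich affine maps and for rich flats.
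\end{abstract}

\section{Introduction}

\subsection{History: the ``Budapester Programm'' of Elekes}

Call a transformation $\phi$ \emph{$k$--rich} for a finite set $\P\subset\R^d$ if $|\phi(\P)\cap\P|\ge k$. In \cite{ElII}, Elekes proposed finding the largest possible number of $k$--rich elements in each of the classical transformation groups. Our subject is the affine group. Throughout, affine maps are bijective, $N=|\P|$ and $k\le N$.

Infinitely many affine maps fix a given hyperplane pointwise, so some non-degeneracy assumption is needed. Elekes used the following one.

\begin{defn}
A finite set $Q\subset\R^d$ is \emph{cut into singletons} by a family of hyperplanes if its points lie in distinct open cells of their arrangement. It is \emph{proper $d$--dimensional up to $C$} if this can be done with at most $C|Q|^{1/d}$ hyperplanes. We always take $C\ge1$.
\end{defn}

\begin{prop}[{\cite[Theorem 2.3]{ElII}}]\label{Elekes}
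If $\P\subset\R^2$ is proper 2--dimensional up to $C$, $0<c<1$, and $N$ is large, then there are $O_{C,c}(N)$ affine maps which are $cN$--rich.
\end{prop}

He indicated an extension to $\R^3$ and left four questions on this topic. Conjecture~2.4 of \cite{ElII} predicts the bound $O(N^6/k^5)$ for all $k$ and all planar $\P$, if only maps with $\phi(\P)\cap\P$ proper are counted. Problem~2.5 asks whether properness in Proposition~\ref{Elekes} can be weakened to having $o(N)$ points on each line. Conjectures~3.1 and~3.2 concern affine maps and flats in higher dimensions. We settle all four.

\subsection{More history: other groups, other restrictions}

On the real line there are $O(N^4/k^3)$ affine and $O(N^6/k^5)$ projective $k$--rich maps, for $k\ge2$ and $k\ge3$ respectively \cite{El97,EK}. Solymosi and Tardos \cite{STar} treated the complex line. For isometries of the plane, Guth and Katz \cite{GK} proved the bound $O(N^3/k^2)$, and very rich isometries of $\R^3$ have recently been estimated by Tidor, Yu and Zakharov \cite{TYZ}. See Murphy \cite{Mu} for the use of such bounds in structure theorems.

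For the full affine group we know of two further estimates. Solymosi and Tao \cite{STao} obtained $O(N^{4+\eps}/k^3)$ for families in which no two maps agree at more than one point. Without this restriction one can apply the theorem of Elekes and T\'oth \cite{ET} on not-too-degenerate planes to the graphs of the maps. In the setting of our Main Theorem it gives $O(N^6/k^4)$, which is quadratic for $k=cN$.

Rich lines of proper 3--dimensional sets were counted in \cite{ElI}. For rich flats of homogeneous (grid-like) sets, see \cite{STo}.

\section{A sharp affine bound in $\R^2$}

In the plane no cutting is needed. It is enough to know how many of the matched points are collinear.

\begin{thm}[Main Theorem]\label{Main}
Let $\P\subset\R^2$ be an arbitrary set of $N$ points, and let $k,M$ be integers with $2\le M\le k/2$. The number of affine maps $\phi$ for which $\phi(\P)\cap\P$ contains a set of $k$ points with at most $M$ on any line is
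\[
O\biggl(\frac{N^6}{k^5}+\frac{N^6M^2}{k^6}\biggr),
\]
with an absolute implied constant. This order of magnitude is attained whenever $M\ge\sqrt k$ and $k\le N/16$.
\end{thm}

Taking $k=\lceil cN\rceil$ gives the following.

\begin{cor}\label{Dense}
If no line contains more than $M$ points of $\P$, where $2\le M\le cN/2$, then there are $O\bigl(c^{-6}(N+M^2)\bigr)$ affine maps which are $cN$--rich.
\end{cor}

A line meets at most $n+1$ cells of an arrangement of $n$ lines. Hence a proper set has $M\le C\sqrt N+1$, and Corollary~\ref{Dense} contains Proposition~\ref{Elekes}. It also covers sets that are far from proper, such as sets in convex position. The term $M^2$ is necessary (Example~\ref{Negative}). So the answer to Problem~2.5 of \cite{ElII} is negative, and $M=O(\sqrt N)$ is exactly the range in which a linear bound is guaranteed.

The next statement is a stronger form of Conjecture~2.4 of \cite{ElII}.

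\begin{cor}\label{Sparse}
For any $\P\subset\R^2$ there are $O_C(N^6/k^5)$ affine maps $\phi$ for which $\phi(\P)\cap\P$ contains a non-collinear set $Q$ of at least $k$ points with at most $C\sqrt{|Q|}$ on any line.
\end{cor}

\begin{proof}
For $k$ bounded in terms of $C$, the trivial bound $N^6$ suffices. Otherwise, treat the maps with $2^jk\le|Q|<2^{j+1}k$ by Theorem~\ref{Main}, with $2^jk$ in place of $k$ and $M=\lceil C\sqrt{2^{j+1}k}\,\rceil$, and sum over $j\ge0$.
\end{proof}

One range remains in which we do not know the true order of magnitude.

\begin{probl}
Can the term $N^6/k^5$ be lowered when $M=o(\sqrt k)$ and $k=o(N)$?
\end{probl}

\section{Higher dimensions}

Here we return to proper sets. We require the sets $Q$ below to span the relevant space. This is automatic for large $k$, and for small $k$ it is needed to make the counts finite.

\begin{thm}\label{Maps}
Let $d\ge2$ and let $\P\subset\R^d$ be an arbitrary set of $N$ points. Consider the affine maps $\phi$ for which $\phi(\P)\cap\P$ contains a set $Q$ of at least $k$ points that affinely spans $\R^d$ and is proper $d$--dimensional up to $C$. Their number is
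\[
O_{d,C}\bigl(N^{2d+2}/k^{2d+1}\bigr).
\]
\end{thm}

This proves Conjecture~3.1 of \cite{ElII}, even without its assumption that $\P$ itself is proper. The bound is best possible (Example~\ref{HighSharp}). The case $k=cN$ extends Proposition~\ref{Elekes} to every dimension. Conjecture~3.2 of \cite{ElII} holds as well.

\begin{thm}\label{Flats}
Let $1\le r<D$ and let $\P\subset\R^D$ be proper $D$--dimensional up to $C$. Consider the $r$--flats $S$ for which $S\cap\P$ contains a set $Q$ of at least $k$ points that affinely spans $S$ and is proper $r$--dimensional up to $C$ in $S$. Their number is
\[
O_{D,C}\bigl(N^{r+1}/k^{D+1}\bigr).
\]
\end{thm}

\section{Point sets with many rich maps}\label{Examples}

All our lower bounds come from one construction, a variant of the unbalanced lattice in \cite[Example 4.3]{ElII}. Write $[z]=\{1,\dots,\lfloor z\rfloor\}$. For positive integers $J$ and $t\le m$, let
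\[
\P=[2t]^{d-1}\times[(d+2)Jm].
\]
Consider the maps
\[
\phi(x,y)=\Bigl(x+e,\ \frac{by+a\cdot x+c}{b'}\Bigr)\qquad(x\in\R^{d-1},\ y\in\R),
\]
where $e\in[t]^{d-1}$, $a\in[J^2m/t]^{d-1}$, $c\in[J^2m]$, and $b\le b'$ are coprime positive integers with $J\le b'\le2J$. There are $\Omega(J^2)$ such pairs $(b,b')$, so we get $\Omega_d(J^{2d+2}m^d)$ distinct maps.

For each $x\in[t]^{d-1}$, exactly $m$ values $y\in[b'm]$ make the last coordinate of $\phi(x,y)$ an integer. This integer is positive and at most $2Jm+dJm$. Thus we have a set $Q_\phi\subset\P$ of $t^{d-1}m$ points with $\phi(Q_\phi)\subset\P$.

\begin{exa}\label{Sharp}
Let $d=2$, $\sqrt k\le M\le k/2$ and $k\le N/16$. Take $m=M$, $t=\lceil k/M\rceil\le M$ and $J=\lfloor N/(16k)\rfloor$. Then $|\P|=8Jtm\le N$, and we add arbitrary points to reach $N$. Each $Q_\phi$ consists of $M$ points on each of $t$ parallel lines, so it has at least $k$ points and at most $M$ on any line. The number of maps is $\Omega(N^6M^2/k^6)$. Since $M^2\ge k$, this proves the last sentence of Theorem~\ref{Main}.
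\end{exa}

\begin{exa}\label{Negative}
Let $d=2$ and $J=1$. Then $N=8tm$, the largest collinear subset has $M=4m$ points, and $\Omega(M^2)$ maps are $(N/8)$--rich. If $t\to\infty$ and $m/t\to\infty$, then $M/N\to0$ while $M^2/N\to\infty$.
\end{exa}

\begin{exa}\label{HighSharp}
Let $m=t=\lceil k^{1/d}\rceil\ge2$. Each $Q_\phi$ spans $\R^d$ and is cut into singletons by the hyperplanes $x_i=j+\frac12$ and $y=jb'+\frac12$, $j\in[t-1]$. So it is proper up to $C=d$. If $N/k$ exceeds a suitable constant, we can take $J$ of order $N/k$ and obtain $\Omega_d(N^{2d+2}/k^{2d+1})$ maps.
\end{exa}

\section{The lemmata and the proofs}

As in \cite{ElII}, we count rich maps through ``small'' configurations which determine them. Proper sets contain many small simplices, and this gives Theorems~\ref{Maps} and~\ref{Flats} in Section~\ref{SimplexSect}. In the Main Theorem, however, nearly all small triples may be collinear. Its proof (Sections~\ref{OverlaySect}--\ref{MainSect}) assigns to the points of $\P$ the lines responsible for this. It then counts separately the maps which respect the assignment and those which do not.

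\subsection{Tools}

\begin{prop}[Szemer\'edi--Trotter \cite{SzT}]\label{ST}
In a real affine or projective space, $n$ points and $l$ lines have at most $C_1(n^{2/3}l^{2/3}+n+l)$ incidences, where $C_1$ is absolute. For $t\ge2$, there are $O(n^2/t^3+n/t)$ lines containing at least $t$ of the points.
\end{prop}

\begin{prop}[Guth--Katz \cite{GK}; for this form see {\cite[Theorem 1]{SS}}]\label{GK}
In real 3--space, $n$ points and $l$ lines, at most $B$ of the lines in any plane, have at most
\[
C_2\bigl(n^{1/2}l^{3/4}+n^{2/3}l^{1/3}B^{1/3}+n+l\bigr)
\]
incidences, where $C_2$ is absolute.
\end{prop}

\begin{prop}[Beck \cite{Be}]\label{Beck}
A non-empty finite planar set $G$ with at most $|G|/2$ points on any line has $\Omega(|G|^2)$ connecting lines. Consequently, for an absolute $\beta>0$, at least $\beta|G|$ of its points lie on at least $\max(2,\beta|G|)$ connecting lines each.
\end{prop}

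We call these points \emph{central} in $G$. The second sentence follows from the first because each point lies on at least two, and on fewer than $|G|$, connecting lines.

Write $Z(f)$ for the real zero set of a polynomial $f$. The \emph{cells of $f$} are the connected components of its complement.

\begin{prop}[\cite{GK} for $j=0$, Guth \cite{Gu} in general]\label{Part}
Given $n$ flats of dimension $j<d$ in $\R^d$ and $E\ge1$, there is a non-zero polynomial of degree at most $E$ each of whose cells meets $O_d(nE^{j-d})$ of the flats.
\end{prop}

\begin{prop}[see \cite{PR}]\label{Comp}
If $f,g$ are polynomials on $\R^d$ of degree at most $E$, where $E\ge1$, then each of $Z(f)$, $\R^d\setminus Z(f)$ and $Z(f)\setminus Z(g)$ has $O_d(E^d)$ connected components.
\end{prop}

We also use the fact that a $j$--flat meets $O_j(n^j+1)$ cells of an arrangement of $n$ hyperplanes.

\subsection{Simplex selection; proof of Theorems~\ref{Maps} and~\ref{Flats}}\label{SimplexSect}

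In this subsection, constants may depend on the dimension and on $C$. In both lemmata, $Q\subset\R^d$ is cut into singletons by at most $n$ hyperplanes, and $1\le E\le n$.

\begin{lem}\label{Shift}
There is a polynomial $g$ of degree at most $E$, with no zero in $Q$, such that the points of $Q$ in any one cell of $g$ can be cut into singletons by $O(n/E)$ hyperplanes.
\end{lem}

\begin{proof}
Apply Proposition~\ref{Part} to the given hyperplanes to get a polynomial $g_0$. Choose a short generic vector $v$ such that, for all $q\in Q$, the point $q+v$ lies in the same cell of the arrangement as $q$ and $g_0(q+v)\ne0$. Put $g(x)=g_0(x+v)$. Let $U$ be a cell of $g$. A given hyperplane that separates two points of $Q\cap U$ also separates their translates, so it meets the cell $U+v$ of $g_0$. There are $O(n/E)$ such hyperplanes.
\end{proof}

The next lemma takes the place of the Triangle--selection Lemma of \cite{ElII}.

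\begin{lem}[Simplex--selection Lemma]\label{Simplex}
Let $F\ne0$ be any polynomial of degree at most $E$. Then all but $O(En^{d-1})$ points of $Q$ can be partitioned into affinely independent $(d+1)$--tuples, each lying in one cell of $F$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We bound $|Q\cap Z(F)|$. Perturb the hyperplanes so that they still cut $Q$ into singletons, are in general position, and have no vertex on $Z(F)$. For each cell of the arrangement that meets $Z(F)$, choose a relatively open face $\tau$ of it, possibly the cell itself, that meets $Z(F)$ and has least dimension $j$. Then $j\ge1$, and the relative boundary of $\tau$ misses $Z(F)$. Hence $\tau$ contains a whole component of $Z(F)\cap\operatorname{aff}\tau$.

The arrangement has $O(n^{d-j})$ flats of dimension $j$, and $Z(F)$ meets each in $O(E^j)$ components. A component lies in at most one face, and a face belongs to at most $2^d$ cells. Therefore
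\[
|Q\cap Z(F)|=O\Bigl(\sum_{j=1}^d n^{d-j}E^j\Bigr)=O(En^{d-1}).
\]

\textbf{Step 2.} Take $g$ from Lemma~\ref{Shift}. The other points of $Q$ lie in the $O(E^d)$ cells of $Fg$. In each of these cells, remove affinely independent $(d+1)$--tuples as long as possible. What remains in the cell lies in a hyperplane and is cut into singletons by $O(n/E)$ hyperplanes, so it has $O((n/E)^{d-1})$ points. The total remainder is $O(En^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Maps}]
Put $E=\eps k^{1/d}$ for a small constant $\eps>0$. If $E<1$, then $k$ is bounded and the trivial bound $N^{2d+2}$ suffices. Otherwise choose $f\ne0$ of degree at most $E$ with $O(N/k)$ points of $\P$ in each cell. Call an ordered $(d+1)$--tuple of $\P$ \emph{small} if it lies in one cell of $f$. There are $O(N(N/k)^d)$ small tuples.

Given $\phi$ and its set $Q$, apply Lemma~\ref{Simplex} with $n=C|Q|^{1/d}$ and $F=f\cdot(f\circ\phi^{-1})$, whose degree is at most $2E\le n$. For small $\eps$ at most half of $Q$ is left over. Thus $\phi$ maps $\Omega(k)$ affinely independent small tuples to small tuples. One such tuple and its image determine $\phi$. So the number of maps is $O(N^2(N/k)^{2d}/k)$.
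\end{proof}

\begin{proof}[Proof of Theorem~\ref{Flats}]
Put $n=CN^{1/D}$ and $E=\eps k^{1/r}$. If there is any flat to count, then $k=O(n^r)$, so $E\le n$ for small $\eps$. If $E<1$, the trivial bound $N^{r+1}$ suffices. Otherwise apply Lemma~\ref{Shift} to $\P$. Each cell of the resulting $g$ contains $O((n/E)^D)=O(N/k^{D/r})$ points of $\P$. Hence $O(N^{r+1}/k^D)$ of the $(r+1)$--tuples of $\P$ lie within one cell.

Let $S$ and $Q$ be as in the theorem. Since $g$ has no zero in $\P$, the restriction $g|_S$ is a non-zero polynomial. Apply Lemma~\ref{Simplex} inside $S$, to $g|_S$ and the at most $C|Q|^{1/r}$ hyperplanes of $S$ that cut $Q$. For small $\eps$ it shows that $\Omega(k)$ of the above tuples span $S$. Dividing by $k$ gives the bound.
\end{proof}

\subsection{The ``Overlay Lemma''}\label{OverlaySect}

From now on we work in the plane, and all constants are absolute. An arbitrary set may lie entirely on the zero set of its partitioning polynomial, so we subdivide that curve too.

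\begin{lem}[Overlay Lemma]\label{Overlay}
There is a constant $C_0\ge1$ with the following property. For $1\le\rho\le N$, any set $\P\subset\R^2$ of $N$ points can be partitioned into parts of size at most $N/\rho$ so that, for every affine $\phi$, at most $C_0\rho$ pairs of parts $(A,A')$ have $\phi(A)\cap A'\ne\emptyset$.
\end{lem}

\begin{proof}
By Proposition~\ref{Part} there is a non-constant $f$ of degree $O(\sqrt\rho)$ with at most $N/\rho$ points in each cell. We may assume that $f$ is square-free and, in suitable linear coordinates, monic in $y$. Then $f$ and $f_y=\partial f/\partial y$ are coprime, so $V_0=Z(f)\cap Z(f_y)$ has $O(\rho)$ points by B\'ezout's theorem. The set $Z(f)\setminus V_0$ has $O(\rho)$ components, and by the implicit function theorem each is an open arc.

Add at most $\rho$ points of $\P$ on these arcs to $V_0$, obtaining a set $V$ such that each component of $Z(f)\setminus V$ contains at most $N/\rho$ points of $\P$. Call these components \emph{edges} and the points of $V$ \emph{vertices}. The vertices, edges and cells decompose the plane into $O(\rho)$ pieces. Our parts are their non-empty intersections with $\P$.

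Given $\phi$, put $g=f\circ\phi$, and take the preimages of the pieces as a second decomposition. We count intersecting pairs of pieces, one from each decomposition. There are $O(\rho)$ such pairs involving a vertex. There are $O(\rho)$ pairs of two cells, since $fg$ has $O(\rho)$ cells. By symmetry it remains to count the pairs whose first member is an edge.

Write $f=f_1f_2$ with $f_1=\gcd(f,g)$. Then $f_2$ and $g$ are coprime. Since $Z(f_1)\cap Z(f_2)\subset V_0$, each edge lies wholly in $Z(f_1)$ or wholly in $Z(f_2)$. Cut the edges at the $O(\rho)$ points of $\phi^{-1}(V)\cup(Z(f_2)\cap Z(g))$. Each of the resulting $O(\rho)$ arcs either lies in $Z(g)\setminus\phi^{-1}(V)$ or misses $Z(g)$. So each arc, like each cutting point, lies in a single piece of the second decomposition.
\end{proof}

\subsection{The ``List Lemma''}

Affine and projective maps of a line take consecutive matched points to consecutive matched points. We need a weighted form of this familiar observation. For $s=2$, a \emph{map} will mean an affine map of $\R$. For $s=3$, it will mean a projective map of the real projective line. In both cases a map is determined by its values at $s$ points, and it preserves or reverses cyclic order.

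\begin{lem}[List Lemma]\label{List}
Let $s\in\{2,3\}$ and $a,a',\kappa>0$. Let $X,X'$ be finite subsets of the line, with positive weights $\mu,\mu'$, each of total at most $N$. One can attach to each $(x,x')\in X\times X'$ a list of
\[
O\Bigl(\bigl(N^2/(aa'\kappa^2)\bigr)^{s-1}\Bigr)
\]
maps so that the following holds. Let $g$ be a map, let $Y\subset X\cap g^{-1}(X')$, and let $w:Y\to(0,\kappa/32]$ have total at least $\kappa$ and satisfy
\[
a\le\frac{\mu(x)}{w(x)}<2a,\qquad a'\le\frac{\mu'(g(x))}{w(x)}<2a'\qquad(x\in Y).
\]
Then the points $x\in Y$ for which $g$ is on the list of $(x,g(x))$ have total $w$--weight at least $\kappa/2$.
\end{lem}

\begin{proof}
Let $z$ run over the numbers $2^i$, $i\in\mathbb Z$. Put $X_z=\{x\in X: az\le\mu(x)<4az\}$, and define $X'_z$ likewise from $a'$ and $\mu'$. Each $x$ lies in two of the sets $X_z$, and $\sum_z z|X_z|\le2N/a$. The same holds for $X'$, with $a'$. Order all these sets cyclically, and put $T=64N/(a\kappa)$ and $T'=64N/(a'\kappa)$.

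A map goes on the list of $(x,x')$ if it takes $x$ to $x'$ and, for some $z$ with $x\in X_z$ and $x'\in X'_z$, it takes $s-1$ other points within $T$ steps of $x$ in $X_z$ to points within $T'$ steps of $x'$ in $X'_z$. A list has at most $2(4TT')^{s-1}$ members.

Given $g$, $Y$ and $w$, let $Y_z=\{x\in Y:z\le w(x)<2z\}$. Then $Y_z\subset X_z$ and $g(Y_z)\subset X'_z$. Discard the sets $Y_z$ with at most two elements. Their total weight is at most $\sum_{z\le\kappa/32}4z\le\kappa/4$.

For $x$ in a remaining $Y_z$, let $x^+,x^{++}$ be the next two elements of $Y_z$. Let $\Delta(x)$ be the number of steps in $X_z$ from $x$ through $x^+$ to $x^{++}$. Then $\sum_{x\in Y_z}\Delta(x)=2|X_z|$, whence
\[
\sum_x w(x)\Delta(x)\le\sum_z4z|X_z|\le8N/a.
\]
So the points with $\Delta(x)>T$ have weight at most $\kappa/8$. The images of $x,x^+,x^{++}$ are consecutive in $g(Y_z)$. By the same argument, the points for which these images span more than $T'$ steps in $X'_z$ have weight at most $\kappa/8$. For every other remaining $x$, the map $g$ is on the list of $(x,g(x))$. In all we have lost weight at most $\kappa/2$.
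\end{proof}

\subsection{The ``Flag Lemma''}

Let $\P,N,k,M$ be as in Theorem~\ref{Main}, and put
\[
K=N/k\ge1 .
\]
The bound to be proved is $O(K^6(k+M^2))$. For each map $\phi$ counted in the theorem, fix a set $Q_\phi\subset\P$ of $k$ points, at most $M$ on any line, with $\phi(Q_\phi)\subset\P$.

Suppose that some of the points $p\in\P$ have been \emph{assigned} a line $\ell(p)$ through $p$. Call $q\in Q_\phi$ \emph{aligned} (for $\phi$) if $\ell(q)$ and $\ell(\phi(q))$ are both defined and $\phi(\ell(q))=\ell(\phi(q))$.

\begin{lem}[Flag Lemma]\label{Flag}
For any assignment, there are $O(K^6(k+M^2))$ maps $\phi$ for which $Q_\phi$ contains a set $R_\phi$ of at least $k/4$ aligned points, each sharing its assigned line with another point of $R_\phi$.
\end{lem}

\begin{proof}
Put $\delta=1/20$ and $\eta=\min\{1/32,\,1/(16C_1)\}$.

\medskip\noindent\textbf{Step 1. Types and close points.}
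For a line $\lambda$, let $\mu(\lambda)$ be the number of points of $\P$ to which $\lambda$ is assigned. Given $\phi$, the \emph{weight} $w(\lambda)$ is the number of these points in $R_\phi$. Thus $w(\lambda)=0$ or $2\le w(\lambda)\le M$. For a direction $\theta$, define $\mu(\theta)$ and $w(\theta)$ by summing over the lines of that direction.

Let $\xi$ be a line or a direction of positive weight. Both $\mu(\xi)$ and $\mu(\phi(\xi))$ are at least $w(\xi)$. The \emph{type} of $\xi$ is the pair $(a,a')$, with $a,a'\in\{1,2,4,\dots\}$, such that
\[
a\le\frac{\mu(\xi)}{w(\xi)}<2a,\qquad a'\le\frac{\mu(\phi(\xi))}{w(\xi)}<2a'.
\]

Along each line, number consecutively the points of $\P$ to which it is assigned. Two distinct points with the same assigned line are \emph{$j$--neighbours} if their numbers differ by at most $j$. Call $q\in R_\phi$ \emph{$(a,a')$--close} if it has a $16a$--neighbour $\tilde q\in R_\phi$ such that $\phi(\tilde q)$ is a $16a'$--neighbour of $\phi(q)$. We shall use two facts.

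\begin{itemize}
\item[(i)] If $q$ is $(a,a')$--close, then the pair $(q,\phi(q))$ leaves $O(aa')$ possibilities for the restriction of $\phi$ to $\ell(q)$.
\item[(ii)] If $\xi$ has type $(a,a')$, then at least $w(\xi)/4$ of the points counted by $w(\xi)$ are $(a,a')$--close.
\end{itemize}

Fact (i) holds because there are $O(aa')$ choices for $(\tilde q,\phi(\tilde q))$. For (ii), note that at least $w(\xi)/2$ of these points have a successor among the points of $R_\phi$ with the same assigned line. The corresponding differences of numbers add up to at most $\mu(\xi)<2aw(\xi)$, so fewer than $w(\xi)/8$ of them exceed $16a$. Since $\phi$ is monotone on each line, likewise fewer than $w(\xi)/8$ of the differences for the images exceed $16a'$. This proves (ii).

\medskip\noindent\textbf{Step 2. Many directions.}
The directions with $\mu(\theta)\ge16Kw(\theta)$ have total weight at most $k/16$, and so do those with $\mu(\phi(\theta))\ge16Kw(\theta)$. Hence the directions of types $(b,b')$ with $b,b'\le16K$ have total weight at least $k/8$. Put
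\[
\kappa_1=\kappa_1(b,b')=c_1k\bigl((bb')^{-\delta}+(bb'/K^2)^{\delta}\bigr).
\]
Summing geometric series, we can choose the constant $c_1>0$ so that these numbers add up to at most $k/8$ over all such types. So for each $\phi$ we can fix a type $(b,b')$, with $b,b'\le16K$, whose directions have total weight at least $\kappa_1$.

In this step we count the maps for which every direction of this type has weight at most $\eta\kappa_1$. The map $\phi$ induces a projective map $\bar\phi$ of the line of directions. For each $(b,b')$, apply Lemma~\ref{List} with $s=3$ and parameters $b,b',\kappa_1$, where $X=X'$ is the set of directions of assigned lines, weighted by $\mu$. By that lemma and (ii), at least $\kappa_1/8$ points $q$ are $(b,b')$--close and have $\bar\phi$ on the list of the directions of $\ell(q)$ and $\ell(\phi(q))$.

Now $\bar\phi$ determines the linear part of $\phi$ up to a scalar, so together with the restriction to $\ell(q)$ it determines $\phi$. There are at most $N^2$ pairs $(q,\phi(q))$. By (i), the number of these maps with a given $(b,b')$ is
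\[
O\biggl(\frac{N^2}{\kappa_1}\cdot bb'\cdot\Bigl(\frac{N^2}{bb'\kappa_1^2}\Bigr)^2\biggr)
=O\Bigl(\frac{N^6}{bb'\kappa_1^5}\Bigr)=O\bigl(K^6k\,(bb')^{-3/4}\bigr).
\]
The sum over all types is $O(K^6k)$.

\medskip\noindent\textbf{Step 3. Passing to one direction.}
Each remaining $\phi$ has a direction $\theta$, of a type $(b,b')$ with $b,b'\le16K$, such that $w(\theta)\ge\eta c_1k(bb'/K^2)^\delta$. The lines $\lambda$ of direction $\theta$ with $\mu(\lambda)\ge8bw(\lambda)$ have total weight at most $\mu(\theta)/(8b)<w(\theta)/4$. The same holds for those with $\mu(\phi(\lambda))\ge8b'w(\lambda)$. So at least half of $w(\theta)$ is carried by lines of types $(a,a')$ with $a\le8b$ and $a'\le8b'$.

The sum of $(aa'/(bb'))^\delta$ over these types is $O(1)$. Hence, for one of them, the lines of direction $\theta$ and type $(a,a')$ have total weight $\Omega\bigl(w(\theta)(aa'/(bb'))^\delta\bigr)$. For a constant $c_2>0$ this weight is at least
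\[
\kappa=c_2k\sigma^\delta,\qquad\text{where }\sigma=aa'/K^2 .
\]
Fix such a $\theta$ and $(a,a')$ for each $\phi$, and call these lines \emph{selected}. Since $1\le a,a'\le128K$, we have $K^{-2}\le\sigma=O(1)$ and $\sum_{a,a'}\sigma^{1/4}=O(1)$. It therefore suffices to show that the number of maps with a given $(a,a')$ is
\begin{equation}\label{Goal}
O\bigl(\sigma^{1/4}K^6(k+M^2)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 4. One heavy line.}
First count the maps having a selected line $\lambda$ with $w(\lambda)>\eta\kappa$. If there are any, then $M>\eta\kappa$, so $k=O(M\sigma^{-\delta})$. By (ii), $\Omega(\kappa)$ points $q$ with $\ell(q)=\lambda$ are $(a,a')$--close. At least $k/2$ points $z\in Q_\phi$ lie off $\lambda$. The restriction of $\phi$ to $\lambda$ and the pair $(z,\phi(z))$ determine $\phi$. By (i), the number of these maps is
\[
O\Bigl(\frac{N^2aa'}{\kappa}\cdot\frac{N^2}{k}\Bigr)=O(K^6k^2\sigma^{1-\delta})=O(K^6M^2\sigma^{1-3\delta}),
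\]
which is within \eqref{Goal}.

\medskip\noindent\textbf{Step 5. Many parallel lines.}
For the maps that are left, every selected line has weight at most $M_0=\min(M,\eta\kappa)$. For each direction, fix affine coordinates $(x,y)$ in which its lines are $x=\text{const}$. Use the coordinates of $\theta$ in the domain and those of $\theta'=\phi(\theta)$ in the range. Then
\[
\phi(x,y)=\bigl(g(x),\ \gamma y+ux+v\bigr),
\]
where $g$ is an affine map of $\R$. Divide the maps into \emph{classes} according to $(\theta,\theta',g,\gamma)$.

For each pair $(\theta,\theta')$, apply Lemma~\ref{List} with $s=2$ and parameters $a,a',\kappa$ to the $x$--coordinates of the assigned lines in these two directions, weighted by $\mu$. The lists have length $O(\sigma^{-1-2\delta})$. Call $q\in R_\phi$ \emph{good} if $\ell(q)$ is selected, $q$ is $(a,a')$--close, and $g$ is on the list of $(\ell(q),\ell(\phi(q)))$. By the lemma and (ii), each $\phi$ has at least $\kappa/8$ good points.

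For a class $\chi$, let $W_\chi$ be the set of pairs $(q,\phi(q))$ with $\phi\in\chi$ and $q$ good for $\phi$. Such a pair determines $\theta$ and $\theta'$. It leaves $O(\sigma^{-1-2\delta})$ choices for $g$ and, by (i), $O(aa')=O(K^2\sigma)$ choices for $\gamma$. Thus
\begin{equation}\label{SumW}
\sum_\chi|W_\chi|=O(N^2K^2\sigma^{-2\delta}).
\end{equation}
If $(p,p')\in W_\chi$, then $\chi$ and $p$ determine the line $\ell(p')$, and $\mu(\ell(p'))<2a'M$. So $|W_\chi|\le2a'MN$. Symmetrically $|W_\chi|\le2aMN$, and hence
\begin{equation}\label{MaxW}
|W_\chi|\le2MNK\sigma^{1/2}.
\end{equation}

Within a class $\chi$, represent $\phi$ by the point $(u,v)$ of an auxiliary plane with coordinates $(U,V)$. A pair $((x,y),(x',y'))\in W_\chi$ defines the line $xU+V=y'-\gamma y$ of that plane. A good point of $\phi$, with its image, defines a line through $(u,v)$. Let the \emph{multiplicity} of an auxiliary line be the largest number of good points of a single $\phi\in\chi$ which define it. Such points have the same assigned line, so multiplicities are at most $M_0$. Different auxiliary lines come from different pairs, so the multiplicities add up to at most $|W_\chi|$.

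Counted with multiplicity, each of our $|\chi|$ points lies on at least $\kappa/8$ lines. For each positive integer $j\le M_0$, apply Proposition~\ref{ST} to the lines of multiplicity at least $j$. Summing over $j$ and using H\"older's inequality, we get
\[
\frac{\kappa}{8}|\chi|\le C_1\Bigl(M_0^{1/3}|\chi|^{2/3}|W_\chi|^{2/3}+M_0|\chi|+|W_\chi|\Bigr).
\]
Since $C_1M_0\le\kappa/16$, it follows that $|\chi|=O(M|W_\chi|^2/\kappa^3+|W_\chi|/\kappa)$. By \eqref{SumW} and \eqref{MaxW},
\[
\sum_\chi|\chi|=O\bigl(K^6M^2\sigma^{1/2-5\delta}+K^4k\sigma^{-3\delta}\bigr).
\]
Here $1/2-5\delta=1/4$. Also $K^4\sigma^{-3\delta}\le K^6\sigma^{1-3\delta}$, because $\sigma\ge K^{-2}$. This proves \eqref{Goal}.
\end{proof}

\subsection{Proof of the Main Theorem~\ref{Main}}\label{MainSect}

The lower bound was given in Example~\ref{Sharp}. For the upper bound, put $c_0=\beta/(4C_0)$ and fix a constant $L$ with
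\[
\sqrt L\ge32C_0\qquad\text{and}\qquad c_0L\ge2C_2 .
\]

We shall project $\R^2\times\R^2$ from a point $(p,p')\in\P\times\P$ to the projective 3--space of lines through that point. If $\phi(p)=p'$, the graph of $\phi$ becomes a line $\Lambda_\phi$, which determines $\phi$. Suppose that $p\in G\subset Q_\phi$ and that $p$ lies on $t$ connecting lines of $G$. Then the points $(x,\phi(x))$ with $x\in G\setminus\{p\}$ project to $t$ distinct points of $\Lambda_\phi$.

\medskip\noindent\textbf{Step 1. Large $M$.}
If $M>k/L$, we only need the Elekes--T\'oth bound $O(N^6/k^4)=O(K^6k^2)$, and we include its short derivation. By Proposition~\ref{ST}, for a given $(p,p')$ there are $O(N^4/k^3+N^2/k)=O(N^4/k^3)$ maps with $\phi(p)=p'$ and $p$ central in $Q_\phi$. By Proposition~\ref{Beck}, each $Q_\phi$ has at least $\beta k$ central points. Summing over the $N^2$ pairs gives the bound.

From now on $M\le k/L$. In particular $k\ge L$.

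\medskip\noindent\textbf{Step 2. Assigning the lines.}
Put
\[
m=\min(k,LK)\ge L\qquad\text{and}\qquad h=\sqrt L\,K,
\]
so that $Km\le h^2$. Apply Lemma~\ref{Overlay} with $\rho=k/m$. Each part has at most $Km$ points. In each part $A$, as long as some line contains more than $h$ points of $A$ that have no assigned line yet, assign this line to all of them.

At most $Km/h\le h$ lines are used in $A$. At the end, any line contains at most $h$ unassigned points of $A$, and it meets each other used line at most once. Therefore
\begin{equation}\label{Light}
\#\{x\in A\cap\lambda:\ \lambda\text{ is not assigned to }x\}\le2h
\end{equation}
for every part $A$ and every line $\lambda$.

Altogether at most $N/h=k/\sqrt L\le k/4$ lines are used. Suppose that $Q_\phi$ has at least $k/2$ aligned points. Deleting those which share their assigned line with no other aligned point leaves at least $k/4$. By Lemma~\ref{Flag} there are $O(K^6(k+M^2))$ such maps. It remains to count the maps with more than $k/2$ non-aligned points.

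\medskip\noindent\textbf{Step 3. Groups of non-aligned points.}
For such a $\phi$, sort the non-aligned points $q\in Q_\phi$ into \emph{groups} according to the pair of parts containing $q$ and $\phi(q)$. There are at most $C_0k/m$ groups. Call a group \emph{large} if it has at least $m/(4C_0)$ points. Then the large groups contain at least $k/4$ points in all.

We claim that a line $\lambda$ contains at most $m/(8C_0)$ points of any group. If $m=k$, this follows from $M\le k/L$. Let $m=LK$. For a non-aligned $q\in\lambda$, either $\lambda$ is not assigned to $q$, or $\phi(\lambda)$ is not assigned to $\phi(q)$. By \eqref{Light}, a group has at most $4h=4m/\sqrt L\le m/(8C_0)$ such points.

So Proposition~\ref{Beck} applies to every large group. Call the central points of the large groups the \emph{pivots} of $\phi$. Each $\phi$ has at least $\beta k/4$ pivots, and each pivot lies on at least $\max(2,c_0m)$ connecting lines of its group.

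\medskip\noindent\textbf{Step 4. Few coplanar lines.}
Fix $p$ and $p'$, lying in parts $A$ and $A'$. Let $\Psi$ be the set of remaining maps for which $p$ is a pivot and $\phi(p)=p'$. Project from $(p,p')$. We show that any plane contains $O(K^4/m)$ of the lines $\Lambda_\phi$ with $\phi\in\Psi$.

A plane corresponds to a hyperplane
\[
H=\{(x,x')\in\R^2\times\R^2:\ \pi(x-p)=\pi'(x'-p')\},
\]
where $\pi,\pi'$ are linear functionals, not both zero. Suppose that $H$ contains the graph of some $\phi\in\Psi$. Since $\phi$ is bijective, both functionals are non-zero, and $\phi$ takes level lines of $\pi$ to level lines of $\pi'$.

Let $Y$ be the set of pairs $(x,x')\in H\cap(A\times A')$ such that the level line of $\pi$ through $x$ is not assigned to $x$, or the level line of $\pi'$ through $x'$ is not assigned to $x'$. For each $x'$, the point $x$ is confined to one level line of $\pi$. So by \eqref{Light} there are at most $2h|A'|$ pairs of the first kind, and similarly at most $2h|A|$ of the second. Hence $|Y|\le4hKm=O(K^2m)$.

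If the graph of $\phi\in\Psi$ lies in $H$ and $x$ is in the group of $p$, then $(x,\phi(x))\in Y$, because $x$ is not aligned. Thus $\Lambda_\phi$ contains at least $\max(2,c_0m)$ points of the projection of $Y\setminus\{(p,p')\}$. By Proposition~\ref{ST}, the number of such lines is at most
\[
B=O\Bigl(\frac{(K^2m)^2}{m^3}+\frac{K^2m}{m}\Bigr)=O\Bigl(\frac{K^4}{m}\Bigr),
\]
where we used $m\le LK$.

\medskip\noindent\textbf{Step 5. Conclusion.}
The projection of $(A\times A')\setminus\{(p,p')\}$ has at most $n=K^2m^2$ points. Each $\Lambda_\phi$ with $\phi\in\Psi$ contains at least $c_0m$ of them. In a generic affine chart, Proposition~\ref{GK} gives
\[
c_0m|\Psi|\le C_2\bigl(n^{1/2}|\Psi|^{3/4}+n^{2/3}|\Psi|^{1/3}B^{1/3}+n+|\Psi|\bigr).
\]
Since $c_0m\ge2C_2$, the last term can be absorbed on the left. Therefore
\[
|\Psi|=O\Bigl(\frac{n^2}{m^4}+\frac{nB^{1/2}}{m^{3/2}}+\frac nm\Bigr)=O(K^4+K^4+K^2m)=O(K^4).
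\]
There are $N^2$ pairs $(p,p')$, and each remaining map has $\Omega(k)$ pivots. So the number of remaining maps is $O(N^2K^4/k)=O(K^6k)$. Together with Step~2, this proves the theorem.\qed

\end{document}
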